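\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\s}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{GrMod}
\DeclareMathOperator{\QGr}{QGrMod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

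\begin{document}

\title[Quotient stacks from simple graded domains]{Quotient stacks from simple $\mathbb{Z}$-graded domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferraro, Gaddis, and Won proved that the graded modules over a finitely generated simple $\mathbb{Z}$-graded domain of Gelfand--Kirillov dimension two are the graded modules over a commutative ring, and hence the quasicoherent sheaves on a quotient stack. We give a short proof that uses no reduction to generalized Weyl algebras, no classification of modules, and no construction of autoequivalences. The main point is that the shifts of the algebra fall into at most two local isomorphism classes at each maximal ideal of its degree zero component.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$, over which all algebras, categories, and functors will be linear. If an algebra $C$ is graded by an abelian group $\Gamma$, then $\Gr(C,\Gamma)$ stands for the category of $\Gamma$-graded right $C$-modules and degree-preserving maps. We shorten this to $\Gr C$ when $\Gamma=\ZZ$. The quotient of $\Gr C$ by the modules that are sums of finite-dimensional submodules is written $\QGr C$.

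Artin and Stafford \cite{AS} showed that connected $\NN$-graded domains of Gelfand--Kirillov (GK) dimension $2$ that are finitely generated in degree $1$ correspond to projective curves. For $\ZZ$-graded domains, curves give way to stacks. Building on Sierra's study of graded modules over the first Weyl algebra \cite{Si1}, Smith \cite{Sm} identified these modules with the graded modules over $\kk[z][\sqrt{z-n}\mid n\in\ZZ]$. The grading group is $\ZZ_\fin$, the group of finite subsets of $\ZZ$ under symmetric difference. Won \cite{W1,W2} obtained analogues for the infinite-dimensional primitive quotients of $U(\mathfrak{sl}_2)$. Ferraro, Gaddis, and Won then proved the following theorem in characteristic zero \cite[Theorem 5.3 and Corollary 5.5]{FGW}. Our purpose is to give a simpler proof of it, which needs no assumption on the characteristic.

\begin{theorem*}[Theorem~\ref{thm.main} and Corollary~\ref{cor.stack}]
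Suppose that $A$ is a finitely generated simple $\ZZ$-graded domain, that $\GKdim A=2$, and that every $A_i$ is nonzero. Then $\Gr A\equiv\Gr(B,\Gamma)$ for a commutative algebra $B$ graded by a group $\Gamma\cong\ZZ_\fin$. Consequently,
\[
\QGr A=\Gr A\equiv\Qcoh\left[\frac{\Spec B}{\Spec\kk\Gamma}\right].
\]
\end{theorem*}

The only earlier proof we know is the one in \cite{FGW}. It first invokes the classification of Bell and Rogalski \cite{BR} to replace $A$ by a generalized Weyl algebra (GWA). Starting from Bavula's list of simple modules, it then analyzes certain finite-length modules, the rank one projectives, and the maps between them. These are used to build commuting involutions of the graded module category, from which $B$ is assembled by the machinery of \cite{W1,W2}.

Here we work only with the shifts of $A$ itself. In Section~\ref{sec.zero}, growth and simplicity show that $A_0$ is $\kk[z]$ or $\kk[z,z^{-1}]$. The spaces of maps between shifts are therefore principal fractional ideals. In Section~\ref{sec.shifts}, their orders of vanishing at a point define a pseudometric on $\ZZ$, and we show that it divides $\ZZ$ into at most two classes. Recording the points at which two shifts lie in different classes produces the group $\ZZ_\fin$. In Section~\ref{sec.ring}, we observe that composition of maps between shifts is then exactly the multiplication table of a commutative ring. No result of \cite{BR,FGW,Si1,Sm,W1,W2} is used. The facts that we quote are classical and are stated in Section~\ref{sec.prelim}.

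Several ideas have precedents. The ring $B$ is that of \cite{FGW} (see Example~\ref{ex.gwa}). Writing down the commutative ring first and recovering $A$ from its projective modules is Smith's strategy for the Weyl algebra \cite{Sm}. Comparing graded module categories through the maps between shifts is the $\ZZ$-algebra method, as in \cite{Si2}. Proposition~\ref{prop.zero} is the first part of \cite[Theorem 1.1]{BR}, where it is deduced from results in arbitrary dimension; we include a proof because it is brief in dimension two. The link between minimal growth and locally algebraic automorphisms in Lemma~\ref{lem.growth} goes back to Zhang \cite{Z}. Lemma~\ref{lem.two} does the job of the ``pleasantly alternating'' cycles of \cite{BR}. Finally, the integers used in Section~\ref{sec.shifts} are familiar from the exponent matrices of tiled orders \cite{P}.

\section{Preliminaries}\label{sec.prelim}

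This section collects everything that the proof takes from elsewhere.

\subsection{Graded modules and projective generators}

Let $C$ be a $\Gamma$-graded algebra. Shifts are defined by $C\s{\gamma}_\delta=C_{\gamma+\delta}$. The $C\s{\gamma}$ are projective and generate $\Gr(C,\Gamma)$, and $\Hom(C\s{\delta},C\s{\gamma})=C_{\gamma-\delta}$, acting by left multiplication. We need the following form of Morita's theorem, due to Freyd (see \cite[Theorem 3.1]{M}).

\begin{lemma}\label{lem.morita}
Let $(P_i)_{i\in\ZZ}$ be a generating family of finitely generated projective objects of $\Gr(C,\Gamma)$. Let $\cP$ be the category with object set $\ZZ$ in which the morphisms $j\to i$ are the elements of $\Hom(P_j,P_i)$. Then $\Gr(C,\Gamma)$ is equivalent to the category $\Mod\cP$ of contravariant linear functors from $\cP$ to vector spaces.
\end{lemma}

\begin{proof}
The functor $H$ given by $H(M)(i)=\Hom(P_i,M)$ is exact, preserves direct sums, and takes the $P_i$ to the representable functors. By Yoneda's lemma, $\Hom(P,M)\to\Hom(HP,HM)$ is bijective when $P$ is a direct sum of modules $P_i$. Every module is a cokernel of a map between such sums, so $H$ is fully faithful. Every object of $\Mod\cP$ is a cokernel of a map between sums of representable functors, so $H$ is essentially surjective.
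\end{proof}

When $C$ is commutative, its grading is an action of the diagonalizable group scheme $\Spec\kk\Gamma$ on $\Spec C$, and graded modules are the same as equivariant quasicoherent sheaves. The usual description of sheaves on a quotient stack \cite[Tag 06WS]{Stacks} thus reads
\begin{equation}\label{eq.stack}
\Gr(C,\Gamma)\equiv\Qcoh\,[\Spec C/\Spec\kk\Gamma].
\end{equation}

\subsection{Growth and curves}

We use three standard facts.
\begin{enumerate}
\item[(F1)] A domain of finite GK dimension is an Ore domain, and the GK dimension of a commutative domain is its transcendence degree \cite[Chapter 4]{KL}.
\item[(F2)] A domain of GK dimension at most $1$ over $\kk$ is commutative. Indeed, each finitely generated subalgebra is a finite module over its center by Small and Warfield \cite{SW}, and so is commutative by Tsen's theorem.
\item[(F3)] On a smooth projective curve of positive genus, only finitely many automorphisms fix a given point; see \cite[Theorem III.10.1]{Sil} and \cite[Exercises IV.5.2 and V.1.11]{H}.
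\end{enumerate}

\subsection{The graded quotient ring}

The following is in force from now on.

\begin{hypothesis}\label{hyp}
The algebra $A$ is a finitely generated simple $\ZZ$-graded domain with $\GKdim A=2$ and with every $A_i$ nonzero. We put $R=A_0$ and fix $0\neq t\in A_1$.
\end{hypothesis}

By (F1), we may invert the nonzero homogeneous elements of $A$. The result is a skew Laurent ring $Q=K[t,t^{-1};\sigma]$, where $K=Q_0$ is a division ring and $\sigma(g)=tgt^{-1}$. Every element of $K$ is a fraction of elements of $R$, because $ab^{-1}=(ac)(bc)^{-1}$ for $a\in A_n$, $0\neq b\in A_n$, and $0\ne c\in A_{-n}$.

The automorphism $\sigma$ has infinite order. For if $\sigma^n=1$ with $n>0$, then $1+t^n$ is a nonzero central element of the simple ring $A$, and hence a unit. But the units of a $\ZZ$-graded domain are homogeneous. In particular, $K\neq\kk$.

\section{The degree zero component}\label{sec.zero}

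In this section we determine $R$ and $\sigma$.

\begin{lemma}\label{lem.growth}
The division ring $K$ is a finitely generated field of transcendence degree $1$ over $\kk$. For each $r\in R$, the elements $\sigma^i(r)$, $i\in\ZZ$, span a finite-dimensional space.
\end{lemma}

\begin{proof}
If $W\subseteq R$ is a finite-dimensional subspace containing $1$, then $(W+\kk t)^{2n}$ contains $\bigoplus_{m=0}^nW^nt^m$. Hence $\GKdim R\le\GKdim A-1=1$. By (F1) and (F2), $K$ is a field of transcendence degree $1$.

A linear relation among $r,\sigma(r),\sigma^2(r),\dots$ makes $\kk[\sigma,\sigma^{-1}]\cdot r$ finite-dimensional, so suppose that there is none. Fix $n\geq1$ and let $W$ be the span of $r,\dots,\sigma^n(r)$. Choose a discrete valuation of the function field $\kk(W)$ over $\kk$. Its residue field is $\kk$, so it takes exactly $d$ values on the nonzero elements of any $d$-dimensional subspace. It therefore takes $n+1$ values on $W$. Since $|Y+Z|\geq|Y|+|Z|-1$ for finite nonempty $Y,Z\subseteq\ZZ$, it takes more than $n^2$ values on $W^n$. Thus $\dim W^n>n^2$. Now
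\[
r^{e_0}\sigma(r)^{e_1}\cdots\sigma^n(r)^{e_n}\,t^n=r^{e_0}\,t\,r^{e_1}\,t\cdots t\,r^{e_n},
\]
so $(\kk+\kk r+\kk t)^{3n}$ contains $\bigoplus_{m=n}^{2n}W^nt^m$ and has dimension greater than $n^3$. As $n$ was arbitrary, this contradicts $\GKdim A=2$.

Finally, write each of finitely many homogeneous generators of $A$ as $rs^{-1}t^m$ with $r,s\in R$. The $\sigma$-orbits of these $r$ and $s$ generate a subfield $F=\sigma(F)$ of $K$, which is finitely generated by the previous paragraph. Since $A\subseteq F[t,t^{-1};\sigma]$, we have $R\subseteq F$ and so $F=K$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 1.1(1)]{BR}}]\label{prop.zero}
For a suitable $z\in K$, either
\begin{enumerate}
\item $R=\kk[z]$, $\sigma(z)=z+1$, and $\kk$ has characteristic zero, or
\item $R=\kk[z,z^{-1}]$ and $\sigma(z)=\xi z$, where $\xi\in\kk^\times$ has infinite order.
\end{enumerate}
\end{proposition}

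\begin{proof}
The automorphism $\sigma$ acts on the smooth projective curve $X$ with function field $K$. A finite-dimensional space of functions has finitely many poles in all. So by Lemma~\ref{lem.growth}, every pole of an element of $R$ is a periodic point of $\sigma$. Such poles exist because $R\ne\kk$. Since $\sigma$ has infinite order, (F3) gives $X\cong\PP^1$. Choose a coordinate $z$ with $\sigma(z)=z+1$ or $\sigma(z)=\xi z$. Infinite order forces the stated conditions on $\kk$ and $\xi$. The only periodic points are then $\infty$ in the first case and $0,\infty$ in the second. Replacing $z$ by $z^{-1}$ in the second case if necessary, we may assume that some element of $R$ has a pole at $\infty$.

Let $T=\kk[z]$ if $R\subseteq\kk[z]$, and let $T=\kk[z,z^{-1}]$ otherwise. Then $R\subseteq T=\sigma(T)$. Some $r\in R$ has a pole at each of the one or two points of $X\setminus\Spec T$, and $T$ is a finite module over $\kk[r]$. Clearing the denominators of its generators gives $0\neq c\in R$ with $Tc\subseteq R$.

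Because $\sigma(T)=T$, we have $Tu=uT$ for every homogeneous $u\in A$. The right ideal $\{a\in A\mid Ta\subseteq A\}$ is therefore two-sided. It contains $c$, so by simplicity it contains $1$. Hence $R=T$. Lastly, if $\sigma(z)=\xi z$, then $zA=Az$ is a nonzero ideal of $A$, and so $z^{-1}\in R$.
\end{proof}

\section{Morphisms between shifts}\label{sec.shifts}

Let $U=\kk$ in case (1) of Proposition~\ref{prop.zero} and $U=\kk^\times$ in case (2), so that the maximal ideals of $R$ are the $(z-p)$ with $p\in U$. We realize the shift $A\s{-i}$ as the submodule $P_i=t^iA$ of $Q$. A morphism $P_j\to P_i$ is determined by the image of $t^j$, which may be any element of $t^iA_{j-i}$. Thus
\[
\Hom(P_j,P_i)=L_{ij}:=t^iA_{j-i}t^{-j}\subseteq K,
\]
acting by left multiplication, and composition is multiplication in $K$. We have
\begin{equation}\label{eq.L}
L_{ii}=\sigma^i(R)=R,\qquad L_{ij}L_{jk}\subseteq L_{ik},\qquad L_{ij}L_{ji}=\sigma^i(A_{j-i}A_{i-j}).
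\end{equation}
In particular, $L_{ij}$ is a nonzero fractional ideal of $R$. So $L_{ij}=Ra_{ij}$ for a unique finite product
\[
a_{ij}=\prod_{p\in U}(z-p)^{m_{ij}(p)},\qquad m_{ij}(p)\in\ZZ.
\]
By \eqref{eq.L}, $m_{ii}=0$ and $m_{ij}+m_{jk}\geq m_{ik}$ at each $p$. Hence
\[
d_p(i,j):=m_{ij}(p)+m_{ji}(p),
\]
the order of vanishing of the ideal $L_{ij}L_{ji}$ at $p$, is a pseudometric on $\ZZ$. The condition $d_p(i,j)=0$ is therefore an equivalence relation, whose classes we call \emph{$p$-classes}, and $d_p(i,j)$ depends only on the $p$-classes of $i$ and $j$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem.two}
For each $p\in U$ there are at most two $p$-classes.
\end{lemma}

\begin{proof}
Let $g$ generate the ideal $A_1A_{-1}$ of $R$. By \eqref{eq.L}, $d_p(i,i+1)\neq0$ only if $g$ vanishes at $p+i$ in case (1), or at $\xi^ip$ in case (2). This happens for finitely many $i$. So one $p$-class contains all $i\gg0$, and one contains all $i\ll0$. It now suffices to show that every $p$-class is infinite.

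Let $N\geq1$. Simplicity gives $At^{2N}A=A$, so $R=\sum_mA_mt^{2N}A_{-m-2N}$. The $m$th summand lies both in $A_mA_{-m}$ and in $A_{m+2N}A_{-m-2N}$, and one of $|m|$ and $|m+2N|$ is at least $N$. Therefore $R=\sum_{|m|\geq N}A_mA_{-m}$. For any $i$, applying $\sigma^i$ yields
\[
R=\sum_{|j-i|\geq N}L_{ij}L_{ji}.
\]
Some summand does not vanish at $p$. Thus the $p$-class of $i$ contains an integer $j$ with $|j-i|\geq N$, and $N$ was arbitrary.
\end{proof}

Let $n_p$ be the distance between the two $p$-classes, with $n_p=0$ if there is only one. For $i,j\in\ZZ$ and a finite set $\gamma\subseteq U$, put
\[
\gamma_{ij}=\{p\in U\mid d_p(i,j)\neq0\},\qquad f_\gamma=\prod_{p\in\gamma}(z-p)^{n_p}.
\]
Each $\gamma_{ij}$ is finite, being the zero set of $a_{ij}a_{ji}$. We write $\oplus$ for symmetric difference.

\begin{lemma}\label{lem.table}
For all $i,j,k\in\ZZ$,
\[
\gamma_{ij}\oplus\gamma_{jk}=\gamma_{ik}\qquad\text{and}\qquad a_{ij}a_{jk}=f_{\gamma_{ij}\cap\gamma_{jk}}\,a_{ik}.
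\]
\end{lemma}

\begin{proof}
The first identity is immediate from Lemma~\ref{lem.two}. For the second, fix $p$ and let $e=m_{ij}+m_{jk}-m_{ik}\geq0$ be the exponent of $z-p$ in $a_{ij}a_{jk}/a_{ik}$. From $m_{jk}\le m_{ji}+m_{ik}$ and $m_{ij}\le m_{ik}+m_{kj}$ we get
\[
e\le d_p(i,j)\qquad\text{and}\qquad e\le d_p(j,k).
\]
So $e=0$ if $p\notin\gamma_{ij}\cap\gamma_{jk}$. If $p\in\gamma_{ij}\cap\gamma_{jk}$, then $e\le n_p$. In this case $d_p(i,k)=0$ by the first identity, so also $e=m_{ij}+m_{jk}+m_{ki}\geq m_{ij}+m_{ji}=n_p$.
\end{proof}

\section{The commutative ring and the quotient stack}\label{sec.ring}

We now write down a commutative ring with the multiplication table of Lemma~\ref{lem.table}. Choose a countably infinite set $S\subseteq U$ containing all of the finite sets $\gamma_{ij}$. Let $\Gamma\cong\ZZ_\fin$ be the group of finite subsets of $S$ under $\oplus$, and define the commutative $\Gamma$-graded algebra
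\[
B=\frac{R[\,b_p\mid p\in S\,]}{\bigl(b_p^2-(z-p)^{n_p}\mid p\in S\bigr)},\qquad \deg R=\emptyset,\quad\deg b_p=\{p\}.
\]
This is the tensor product over $R$ of the algebras $R[b_p]/(b_p^2-(z-p)^{n_p})$, each free on $1$ and $b_p$. So $B_\gamma$ is the free $R$-module on $b_\gamma=\prod_{p\in\gamma}b_p$, and
\begin{equation}\label{eq.B}
b_\gamma b_\delta=f_{\gamma\cap\delta}\,b_{\gamma\oplus\delta}.
\end{equation}

\begin{theorem}\label{thm.main}
Under Hypothesis~\ref{hyp}, $\Gr A\equiv\Gr(B,\Gamma)$.
\end{theorem}

\begin{proof}
Put $P_i'=B\s{\gamma_{0i}}$. By Lemma~\ref{lem.table}, $\Hom(P_j',P_i')=B_{\gamma_{ij}}=Rb_{\gamma_{ij}}$. The $R$-linear bijections
\[
\Hom(P_j,P_i)\longrightarrow\Hom(P_j',P_i'),\qquad a_{ij}\longmapsto b_{\gamma_{ij}},
\]
preserve identities, and they preserve composition by Lemma~\ref{lem.table} and \eqref{eq.B}. So the families $(P_i)$ and $(P_i')$ define isomorphic categories $\cP$. The $P_i$ generate $\Gr A$. By Lemma~\ref{lem.morita}, it remains only to show that the $P_i'$ generate $\Gr(B,\Gamma)$.

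Fix $\gamma\in\Gamma$ and set $\delta_i=\gamma\oplus\gamma_{0i}$. Multiplication by $b_{\delta_i}$ gives maps
\[
B\s{\gamma}\longrightarrow P_i'\longrightarrow B\s{\gamma}
\]
whose composite is multiplication by $f_{\delta_i}$. We claim that the $f_{\delta_i}$ have no common zero $p\in U$. If $n_p=0$, none of them vanishes at $p$. If $n_p>0$, there are two $p$-classes, so $p$ lies in $\gamma_{0i}$ for some $i$ but not for all $i$. We can therefore choose $i$ with $p\notin\delta_i$, which proves the claim.

Hence $\sum_ir_if_{\delta_i}=1$ for some $r_i\in R$, almost all zero. This exhibits $B\s{\gamma}$ as a direct summand of a finite direct sum of modules $P_i'$. Since the $B\s{\gamma}$ generate $\Gr(B,\Gamma)$, so do the $P_i'$.
\end{proof}

\begin{corollary}\label{cor.stack}
Under Hypothesis~\ref{hyp},
\[
\QGr A=\Gr A\equiv\Qcoh\,[\Spec B/\Spec\kk\Gamma].
\]
\end{corollary}

\begin{proof}
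An infinite-dimensional simple algebra has no nonzero finite-dimensional modules, so $\QGr A=\Gr A$. Now combine Theorem~\ref{thm.main} with \eqref{eq.stack}.
\end{proof}

We close by checking that the construction returns the known rings.

\begin{example}\label{ex.gwa}
Let $(R,\sigma)$ be as in Proposition~\ref{prop.zero}, and let $f\in R$ be a nonzero nonunit. Suppose that its distinct roots $\alpha_1,\dots,\alpha_r\in U$, of multiplicities $e_1,\dots,e_r$, lie in distinct $\sigma$-orbits. Let $A$ be the corresponding simple GWA, that is, the subalgebra of $R[t,t^{-1};\sigma]$ generated by $R$, $t$, and $t^{-1}f$. For $m>0$, the ideal $A_mA_{-m}$ is generated by $f\sigma(f)\cdots\sigma^{m-1}(f)$. So
\[
d_p(i,j)=\sum_{i\le m<j}\ord_p\sigma^m(f)\qquad\text{for }i\le j.
\]
Thus $n_p=e_l$ on the orbit of $\alpha_l$, and $n_p=0$ off these orbits. Take $S$ to be the union of the orbits. After rescaling the generators, we obtain
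\[
B\cong\frac{R[\,b_{l,j}\mid 1\le l\le r,\ j\in\ZZ\,]}{\bigl(b_{l,j}^2-\sigma^{-j}((z-\alpha_l)^{e_l})\bigr)},
\]
which is the presentation in \cite[Theorem 5.4]{FGW}. For $R=\kk[z]$ and $f=z$, the algebra $A$ is the Weyl algebra and $B$ is Smith's ring.
\end{example}

\end{document}
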